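\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}

\renewcommand{\l}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[The $\chi_y$-genus of a quasitoric manifold]
{The $\chi_y$-genus of a quasitoric manifold\\ without fixed point formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\chi_y$-genus of a multioriented quasitoric manifold is a signed sum
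of powers of $-y$ over the vertices of the orbit polytope. This formula is
due to Panov, who derived it from the Atiyah--Hirzebruch theorem on circle
actions. We obtain it directly from the definition of the genus and the
standard relations between the cohomology classes of facial submanifolds.
The Todd genus is regarded as the value at the origin of a function on a
real torus. This function has mean zero and is constant away from the
origin; hence it vanishes there, and its jump at the origin gives the
formula. No index theory, equivariant localization or complex analysis is
used.
\end{abstract}

\maketitle

\section*{Introduction}

Quasitoric manifolds were introduced by Davis and Januszkiewicz~\cite{DJ}
as topological counterparts of smooth projective toric varieties. Such a
manifold is described by a simple polytope and by integer vectors attached
to its facets. Buchstaber and Ray~\cite{BR} showed that these data, taken
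with suitable orientations, also fix a stably complex structure, so every
Hirzebruch genus becomes a combinatorial quantity. For the $\chi_y$-genus
this quantity was found by Panov~\cite[Theorem~3.1]{Pa}: once a generic
vector $\nu$ is chosen, each vertex $p$ contributes
$(-y)^{\ind_\nu(p)}\sigma(p)$, where the index and the sign $\sigma(p)$ are
read off from the facets through~$p$. The Todd genus was also computed by
Masuda~\cite{Ma}, in terms of multi-fans, and the $\chi_y$-genus was treated
in that setting by Hattori and Masuda~\cite[\S10]{HM}.

The proofs known to us have two stages. First, a fixed point formula turns
the equivariant genus into a sum of fractions. It is either the Lefschetz
formula for elliptic complexes or a localization formula in equivariant
cohomology or cobordism. Then one shows that this sum has no poles,
concludes that it is constant, and evaluates it at infinity. This is how
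one proves the Atiyah--Hirzebruch formula~\cite{AH} quoted in~\cite{Pa}; the
version without index theory is due to Krichever~\cite{Kr} (see
also~\cite{BPR} and~\cite[Chapter~9]{BP}).

In the present paper we dispense with both stages. All that we need from
topology is three elementary relations in ordinary cohomology, which are
proved in Section~1. In Section~2 we twist the Todd class by a parameter
running over a real torus. The twisted number vanishes for all non-zero
values of the parameter, because a torus with one point removed is
connected and
$$
  \int_0^1\frac{xe^{-tx}}{1-e^{-x}}\,dt=1.
$$
In Section~3 this vanishing gives a recursion over the faces, whose
solution is the required sum over vertices.

Several ingredients have appeared elsewhere. For toric varieties our twists
are the line bundles of Thomsen~\cite{Th} and Bondal~\cite{Bo} (see
also~\cite{HHL}). There the vanishing is a known consequence of the
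splitting of the Frobenius direct image, together with the acyclicity of
the structure sheaf; we argue in the opposite direction and use no sheaves.
Schenck~\cite{Sc} proves the toric Riemann--Roch theorem by passing to
invariant divisors, as we do, but takes the value of the Todd genus from
Ishida~\cite{Is}. Our averaging argument supplies that value. Periodic
Bernoulli functions are the usual tool in Euler--Maclaurin formulae, and
the cancellation of signs in Theorem~\ref{faces} is the one familiar from
the Lawrence--Varchenko decomposition of a polytope; see~\cite{KSW} for
both. The final binomial expansion is that of~\cite[\S3]{HM}. What we
believe to be new is the proof of Theorem~\ref{vanish} and its use in place
of a fixed point formula.

\section{Quasitoric manifolds, signs and indices of vertices, and
cohomological relations}

We begin by fixing notation, which mostly follows~\cite{DJ}, \cite{BR}
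and~\cite{Pa}, and then prove the relations on which everything else rests.

Let $M=M^{2n}$ be a {\it quasitoric manifold}. That is, the torus
$T^n=\R^n/\Z^n$ acts on $M$, the action is locally modelled on the standard
one on $\C^n$, and the orbit space is a simple polytope $P\subset\R^n$. Let
$F_1,\ldots,F_m$ be the facets of $P$. The preimage of $F_i$ is a
submanifold $M_i\subset M$ of codimension two. It is fixed by a circle
subgroup, which is given by a primitive {\it facet vector} $\l_i\in\Z^n$.

We identify a vertex $p$ of $P$ with the $n$-element set
$\{i:p\in F_i\}$, and denote by $K$ the family of all subsets of vertices.
Thus $I\subset\{1,\ldots,m\}$ belongs to $K$ exactly when the facets $F_i$,
$i\in I$, have a common point. For each vertex $p$ the vectors $\l_j$,
$j\in p$, form a basis of $\Z^n$. The elements $\mu_j(p)$, $j\in p$, of the
dual basis are the {\it edge vectors} at $p$, with the signs adopted
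in~\cite{Pa}.

We assume that $M$ is {\it multioriented}: an orientation of $P$ and the
signs of all $\l_i$ are chosen. The part of $M$ over the interior $P^\circ$
is $P^\circ\times T^n$. We orient $M$ by the form
$ds_1\wedge d\f_1\wedge\cdots\wedge ds_n\wedge d\f_n$, where the $s_k$ are
positively oriented coordinates on $P$ and the $\f_k$ are the standard
coordinates on $T^n$. The circle $\l_i$ rotates the normal planes of $M_i$
and so orients them. Let $x_i\in H^2(M;\R)$ be the class dual to $M_i$ with
this coorientation. The stably complex structure of $M$ is defined
in~\cite{BR} by an isomorphism of oriented bundles
\begin{equation}
\label{stable}
  \tau(M)\oplus\R^{2(m-n)}\simeq\xi_1\oplus\cdots\oplus\xi_m,
\end{equation}
where $\xi_i$ is a complex line bundle with $c_1(\xi_i)=x_i$.

\begin{definition}
\label{sign}
Let $p=\{i_1,\ldots,i_n\}$ be a vertex, and let $e_k$ point from $p$ along
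the edge not contained in $F_{i_k}$. The {\it sign} of $p$ is
$$
  \sigma(p)=\sgn\det(e_1,\ldots,e_n)\cdot\det(\l_{i_1},\ldots,\l_{i_n})=\pm1,
$$
where the first determinant is taken in the coordinates $s_k$.
\end{definition}

The second determinant does not change if the facet vectors are replaced by
the edge vectors, so this is the sign used in~\cite{Pa}.

\begin{definition}
\label{ind}
Given $\nu\in\R^n$ and a vertex $p$, write
\begin{equation}
\label{nu}
  \nu=\sum_{j\in p}w_j(p)\l_j,\qquad w_j(p)=\<\mu_j(p),\nu\>.
\end{equation}
We call $\nu$ {\it generic} if $w_j(p)\ne0$ for all $p$ and all $j\in p$.
The {\it index} $\ind_\nu(p)$ is then the number of negative coefficients
in~\eqref{nu}.
\end{definition}

Put $x_I=\prod_{i\in I}x_i$. The following relations are standard
(cf.~\cite{DJ}); we include the proof in order to check the signs.

\begin{lemma}
\label{rel}
\begin{itemize}
\item[(a)] $x_I=0$ if $I\notin K$.
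\item[(b)] $\<x_p,[M]\>=\sigma(p)$ for every vertex $p$.
\item[(c)] $\sum_{j=1}^m\<v,\l_j\>x_j=0$ for every $v\in(\R^n)^*$.
\end{itemize}
\end{lemma}
\begin{proof}
The submanifolds $M_i$ are transversal, so $x_I$ is dual to
$\bigcap_{i\in I}M_i$. This gives~(a).

For $p=\{i_1,\ldots,i_n\}$ the intersection is one point. Near it choose
coordinates $z_k=r_ke^{2\pi i\theta_k}$ such that the circle $\l_{i_k}$
rotates $z_k$ positively and fixes the other coordinates. Then
$M_{i_k}=\{z_k=0\}$, and $\<x_p,[M]\>=\pm1$ compares the orientation
$dr_1\wedge d\theta_1\wedge\cdots\wedge dr_n\wedge d\theta_n$ with that
of~$M$. The $r_k^2$ are local coordinates on $P$ with axes along the $e_k$,
and on each orbit $\f=\sum_k\theta_k\l_{i_k}+\mathrm{const}$. The two
changes of coordinates contribute the two factors of $\sigma(p)$, which
proves~(b).

Represent a class in $H_2(M;\Z)$ by a map of a closed oriented surface $S$
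in general position with respect to the $M_j$. Remove small discs around
the intersection points. The rest of $S$ maps to $P^\circ\times T^n$, and
the boundary of a disc meeting $M_j$ with sign $\pm$ goes to
$\pm\l_j\in H_1(P^\circ\times T^n)=\Z^n$. These circles together bound, so
$\sum_j\<x_j,[S]\>\l_j=0$, and (c) follows.
\end{proof}

\section{Twisted Todd numbers as functions on a torus}

In this section we attach to each face of $P$ a function on a torus, and
show that it is supported at the origin.

Let $\{t\}\in[0,1)$ denote the fractional part of $t\in\R/\Z$, and consider
the power series in $x$
$$
  Q(x)=\frac{x}{1-e^{-x}},\qquad b(t,x)=Q(x)\,e^{-\{t\}x}.
$$
We shall use two properties of $b$. First,
\begin{equation}
\label{bmean}
  b(t,0)=1,\qquad\int_0^1b(t,x)\,dt=1.
\end{equation}
Second, since $Q(x)e^{-x}=Q(x)-x$, for fixed $t\in\R/\Z$ and small real $s$
one has
\begin{equation}
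\label{bjump}
  b(t+s,x)=
  \begin{cases}
    e^{-sx}\bigl(b(t,x)-x\bigr)&\text{if $t=0$ and $s<0$},\\
    e^{-sx}\,b(t,x)&\text{otherwise}.
  \end{cases}
\end{equation}

Each facet vector defines a homomorphism $t_j(u)=\<u,\l_j\>$ from the dual
torus $U=(\R^n)^*/(\Z^n)^*$ to $\R/\Z$. For $I\subset\{1,\ldots,m\}$ put
\begin{align*}
  U_I&=\{u\in U:t_i(u)=0\text{ for all }i\in I\},\\
  V_I&=\{v\in(\R^n)^*:\<v,\l_i\>=0\text{ for all }i\in I\}.
\end{align*}
If $I$ is contained in a vertex $p$, then the basis property of facet
vectors shows that the functions $t_j$, $j\in p\setminus I$, identify $U_I$
with $(\R/\Z)^{n-|I|}$. The tangent space of this torus is~$V_I$.

\begin{definition}
The {\it twisted Todd number} of $I$ at $u\in U_I$ is
$$
  f_I(u)=\Bigl\<x_I\prod_{j\notin I}b\bigl(t_j(u),x_j\bigr),[M]\Bigr\>.
$$
\end{definition}

The classes $x_j$ are nilpotent, so no question of convergence arises. By
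Lemma~\ref{rel}(a), $f_I=0$ for $I\notin K$. By~\eqref{stable},
$f_\varnothing(0)$ is the Todd genus $\td(M)$.

\begin{lemma}
\label{mean}
If $I\in K$ and $|I|<n$, then the mean value of $f_I$ over $U_I$ is zero.
\end{lemma}
\begin{proof}
By~\eqref{bmean}, $b=1+c$, where $c(t,x)$ is divisible by $x$ and has mean
zero in~$t$. Expanding the product, we write $f_I$ as the sum of the terms
$$
  \Bigl\<x_I\prod_{j\in J}c\bigl(t_j(u),x_j\bigr),[M]\Bigr\>,
  \qquad J\cap I=\varnothing.
$$
The term with $J=\varnothing$ vanishes because $\deg x_I<2n$. Any other
term contains the factor $x_{I\cup J}$, so it vanishes unless $I\cup J$
lies in a vertex. In that case the $t_j$, $j\in J$, are distinct
coordinates on $U_I$, and the term has mean zero.
\end{proof}

\begin{lemma}
\label{jump}
Let $I\in K$ and $u\in U_I$. For all sufficiently small $v\in V_I$,
$$
  f_I(u+v)=\sum_{J\subset N}(-1)^{|J|}f_{I\cup J}(u),\qquad
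  N=\{j:t_j(u)=0,\ \<v,\l_j\><0\}.
$$
\end{lemma}
\begin{proof}
Note that $N\cap I=\varnothing$ and $u\in U_{I\cup N}$.
Apply~\eqref{bjump} with $s=\<v,\l_j\>$ to each factor of $f_I(u+v)$. The
product of the exponentials is $\exp\bigl(-\sum_{j\notin I}\<v,\l_j\>x_j\bigr)$,
which equals~$1$ by Lemma~\ref{rel}(c), as $v\in V_I$. Therefore
$f_I(u+v)$ is obtained from $f_I(u)$ by replacing $b(0,x_j)$ with
$b(0,x_j)-x_j$ for each $j\in N$. It remains to multiply out.
\end{proof}

\begin{theorem}
\label{vanish}
For every $I$ and every non-zero $u\in U_I$ one has $f_I(u)=0$.
\end{theorem}
\begin{proof}
We use descending induction on $|I|$. If $I\notin K$, then $f_I=0$, and if
$I$ is a vertex, then $U_I=\{0\}$. So let $I\in K$ and $|I|<n$. For
$u\ne0$, all terms with $J\ne\varnothing$ in Lemma~\ref{jump} vanish by the
induction hypothesis. Hence $f_I$ is locally constant on
$U_I\setminus\{0\}$. This set is connected, even when $U_I$ is a circle, so
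$f_I$ is constant on it. By Lemma~\ref{mean} the constant is zero.
\end{proof}

\section{The formula for the $\chi_y$-genus and its particular cases}

We now find the remaining values $f_I(0)$ and assemble the $\chi_y$-genus
from them. Fix a generic vector $\nu$. For $j\in p$, put $\e_j(p)=1$ if
$w_j(p)>0$ and $\e_j(p)=0$ if $w_j(p)<0$.

\begin{theorem}
\label{faces}
For every $I$ the number $f_I(0)$ equals
$$
  d_I=\sum_{p\supset I}\sigma(p)\prod_{j\in p\setminus I}\e_j(p),
$$
where $p$ runs over the vertices containing $I$.
\end{theorem}
\begin{proof}
We again use descending induction on $|I|$. Both numbers are zero if
$I\notin K$, and both equal $\sigma(p)$ if $I$ is a vertex $p$, by
Lemma~\ref{rel}(b). Let $I\in K$ and $|I|<n$. The generic vector $\nu$ is
not in the span of the $\l_i$, $i\in I$, so there is an arbitrarily small
$v\in V_I$ with $\<v,\nu\><0$. Put $N=\{j:\<v,\l_j\><0\}$.
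Lemma~\ref{jump} at $u=0$ and Theorem~\ref{vanish} give
\begin{equation}
\label{rec}
  \sum_{J\subset N}(-1)^{|J|}f_{I\cup J}(0)=f_I(v)=0.
\end{equation}

The numbers $d_I$ satisfy the same relation. Indeed, if $1_N$ is the
indicator function of $N$, then
$$
  \sum_{J\subset N}(-1)^{|J|}d_{I\cup J}
  =\sum_{p\supset I}\sigma(p)\prod_{j\in p\setminus I}
  \bigl(\e_j(p)-1_N(j)\bigr).
$$
For each $p\supset I$ we have
$\sum_{j\in p\setminus I}w_j(p)\<v,\l_j\>=\<v,\nu\><0$ by~\eqref{nu}. Hence
$w_j(p)$ and $\<v,\l_j\>$ have opposite signs for some
$j\in p\setminus I$. For this $j$ one has $\e_j(p)=1_N(j)$, so every
product on the right is zero.

The terms with $J\ne\varnothing$ in the two relations agree by the
induction hypothesis, and therefore $f_I(0)=d_I$.
\end{proof}

Recall~\cite{Hi} that the $\chi_y$-genus is the genus with characteristic
series
$$
  \frac{x\bigl(1+ye^{-(1+y)x}\bigr)}{1-e^{-(1+y)x}}=Q\bigl((1+y)x\bigr)-yx.
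$$

\begin{theorem}[Panov]
\label{chi}
For every multioriented quasitoric manifold $M^{2n}$ and every generic
vector $\nu$,
$$
  \chi_y(M^{2n})=\sum_{p}(-y)^{\ind_\nu(p)}\sigma(p),
$$
where $p$ runs over the vertices of $P$.
\end{theorem}
\begin{proof}
By~\eqref{stable},
$$
  \chi_y(M)=\Bigl\<\prod_{j=1}^m\bigl(Q((1+y)x_j)-yx_j\bigr),[M]\Bigr\>
  =\sum_{I\in K}(-y)^{|I|}(1+y)^{n-|I|}f_I(0),
$$
since only the part of $\prod_{j\notin I}Q((1+y)x_j)$ of degree $n-|I|$ in
the $x_j$ contributes to the term with~$x_I$. Substituting
Theorem~\ref{faces} and summing first over $I\subset p$, we get
$$
  \chi_y(M)=\sum_p\sigma(p)\prod_{j\in p}\bigl((1+y)\e_j(p)-y\bigr).
$$
The $j$th factor equals $1$ if $w_j(p)>0$ and $-y$ if $w_j(p)<0$.
\end{proof}

In~\cite{Pa} the vector $\nu$ is integral and primitive, since it has to
define a circle action; here any generic real vector will do. The theorem
is an identity of polynomials in $y$, so setting $y=0$, $1$, $-1$ gives the
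Todd genus, the signature and the top Chern number.

\begin{corollary}
Under the assumptions of Theorem~{\rm\ref{chi}},
$$
  \td(M)=\sum_{\ind_\nu(p)=0}\sigma(p),\qquad
  \sign(M)=\sum_p(-1)^{\ind_\nu(p)}\sigma(p),\qquad
  c_n[M]=\sum_p\sigma(p).
$$
\end{corollary}

Sections~2 and~3 use only~\eqref{stable}, Lemma~\ref{rel} and the basis
property of facet vectors. These hold also for a smooth complete toric
variety, projective or not, if vertices are replaced by maximal cones and
all signs are~$1$. Exactly one maximal cone contains $\nu$, and we recover
the equality $\td=1$ proved in~\cite{Is}.

\medskip

We finish with two examples. For the toric variety $\C P^n$ the facet
vectors are the standard basis vectors and the negative of their sum, and
all $x_j$ are equal to the hyperplane class~$x$. Thus
$$
  f_\varnothing(u)=\bigl\<Q(x)^{n+1}e^{-kx},[\C P^n]\bigr\>,\qquad
  k=\sum_{j=1}^{n+1}\{t_j(u)\}.
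$$
For $u\ne0$ the number $k$ is one of $1,\ldots,n$. So
Theorem~\ref{vanish} reduces to the classical vanishing of the
Riemann--Roch numbers of $\mathcal O(-1),\ldots,\mathcal O(-n)$.

Next, take $\C P^2$ with its usual orientation and the facet vectors
$\l_1=(1,1)$, $\l_2=(1,0)$, $\l_3=(0,1)$, as in the last example
of~\cite{Pa}. Then $-x_1=x_2=x_3=x$, and the vertices $\{2,3\}$, $\{1,3\}$,
$\{1,2\}$ have signs $1$, $-1$, $-1$. Let $\nu=(1,2)$. In the proof of
Theorem~\ref{faces} with $I=\varnothing$ we may take for $v$ a small
positive multiple of $(1,-1)$. Then $N=\{3\}$, and~\eqref{rec} reads
$$
  \td(M)=f_{\{3\}}(0)=\bigl\<\tfrac12x_3(x_1+x_2),[M]\bigr\>=0.
$$
Since $\nu=\l_2+2\l_3=\l_1+\l_3=2\l_1-\l_2$, the indices of the vertices
are $0$, $0$, $1$. Theorem~\ref{chi} gives $\chi_y(M)=1-1+y=y$, in
agreement with $\td(M)=0$, $\sign(M)=1$ and $c_2[M]=-1$.

\end{document}
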